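# Rare Clusters of Shortcuts and Electrical Response: Scaling Law, Extreme Resonances, and the Longest Delay in Small-World Impedance Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the resonance spectrum of binary composite networks on a ring of $N$ nodes with $p$ random shortcuts per node, throughout the small-world regime $1/N\ll p\ll1$. We prove the scaling form that Huang, Korniss, and Nayak proposed on numerical grounds, identify the scaling function, and show that its tails are exponential rather than Gaussian. A single explicit rate function gives the number of resonances from the flank of the central peak out to the last eigenvalue. This yields a sharp criterion for the suppression of long transients. The longest delay keeps its pure-ring value if and only if $p\ln^2N\to0$. When $p\ln^2N\to\infty$, it grows in proportion to $p\ln^2N$, with a prefactor that we find exactly.

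---

Random resistor networks have served for half a century as basic models of transport in disordered matter [1], and more recently as models of flow on complex graphs such as small-world (SW) networks [2–4]. When the links are of two kinds with different frequency dependence, a network acquires an intrinsic spectrum. It consists of resonances in an $L$-$C$ composite and of relaxation times in an $R$-$C$ composite [5,6].

This spectrum is understood analytically mainly at high connectivity [7,8]. On the square lattice, Jonckheere and Luck studied it numerically and gave a heuristic rare-region argument for its Lifshitz tails [6]. Olekhno and Beltukov approximated it by the Jacobi ensemble, which gives sharp band edges and no tails [9]. Huang, Korniss, and Nayak took up the SW case [10]. For small shortcut density $p$, they found that the number of resonances per node is proportional to $p$. Their simulations suggested a density of resonances of the form $p^{1/2}\Psi(\lambda/p^{1/2})$, with $\Psi$ close to a Gaussian near its center. They concluded that shortcuts and composition can be used to shape the spectrum or to suppress long delays. To our knowledge, neither the scaling function nor the condition for suppression has been derived. Results on ordinary SW spectra [11,12] and on the $\ln^2N$ mixing time of the random walk [13] concern different operators.

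Here we settle both questions, with proofs, for every composition and for the whole SW regime. We also obtain the tails of the spectrum and its extreme eigenvalues, with sharp constants.

Let each link $b$ of a connected graph independently have admittance $\sigma_1$ with probability $q\in(0,1)$, and $\sigma_2$ otherwise. Put $\xi_b=+1$ and $\xi_b=-1$ in the two cases. With $\mathbf B$ the link-node incidence matrix and $\Xi=\mathrm{diag}(\xi_b)$, Kirchhoff's equations without sources read [7,10]

$$\mathbf B^T(\lambda+\Xi)\mathbf B\,V=0,\qquad \lambda=\frac{\sigma_1+\sigma_2}{\sigma_1-\sigma_2}.\tag{1}$$

The true resonances are the eigenvalues $\lambda\in(-1,1)$ with nonconstant $V$. If the first component is a capacitor and the second is an inductor or a resistor, they give the frequencies or delays

$$\omega=\frac1{\sqrt{LC}}\sqrt{\frac{1+\lambda}{1-\lambda}},\qquad \tau=RC\,\frac{1-\lambda}{1+\lambda}.\tag{2}$$

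It is convenient to pass to currents. Equation (1) says that $j=(\lambda+\Xi)\mathbf BV$ is a *circulation*, that is, $\mathbf B^Tj=0$. Moreover, $(\lambda-\Xi)j=(\lambda^2-1)\mathbf BV$ is orthogonal to all circulations. These steps are reversible for $|\lambda|<1$. The true resonances are therefore the eigenvalues in $(-1,1)$ of $\Xi$ compressed to the space of circulations. The number $\mathcal N(\lambda)$ of eigenvalues of this compression above $\lambda$ is the largest dimension of a space of circulations on which

$$Q_\lambda(j)=\sum_b(\lambda-\xi_b)\,j_b^2\tag{3}$$

is negative definite.

Two known cases serve as references [7,10]. A ring has one independent circulation and hence one resonance, which tends to $\lambda_0=2q-1$. Its delay tends to $\tau_0=RC(1-q)/q$. The complete graph has about $N$ resonances, whose density also concentrates at $\lambda_0$.

Now add to a ring of $N$ nodes $M$ shortcuts, whose $n=2M$ ends are independent and uniform, and put $p=n/N$. We fix $q$ and consider **any sequence with $p\to0$ and $n=Np\to\infty$**. "With high probability" (whp) means with probability tending to one. Self-loops and repeated links occur with probability $O(p)$. Conditioning on $M$ therefore transfers our results to the model in which pairs of nodes are joined independently.

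The results involve one function and one constant. Let $\theta(\lambda)$ be the nonzero root of the first equation below, and define $I$ by the second:

$$q\,e^{\theta(1-\lambda)}+(1-q)\,e^{-\theta(1+\lambda)}=1,\qquad I(\lambda)=(\lambda-\lambda_0)\,\theta(\lambda).\tag{4}$$

The function $I$ increases continuously from $0$ to $\infty$ as $\lambda$ moves from $\lambda_0$ to either $\pm1$. It satisfies

$$I\simeq\frac{(\lambda-\lambda_0)^2}{2q(1-q)}\quad(\lambda\to\lambda_0),\qquad I\simeq\frac{2q\,|\ln(1-q)|}{1+\lambda}\quad(\lambda\to-1).\tag{5}$$

A *branch of depth $K$* is a tree with $K$ levels of edges, starting from one root edge, in which each edge above the last level has three children. Let $Y_K$ be its conductance when the far ends are grounded. For independent exponential resistances of mean one, $Y_K$ decreases to a limit $Y$. Define

$$\phi(t)=\mathbb E\,e^{tY},\qquad t_*=\sup\{t:\phi(t)<\infty\},\qquad \chi=4\sqrt{t_*}.\tag{6}$$

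We show below that $t\phi''=\phi^3-\phi$ and that $0.97\le t_*\le1.11$.

Our first result concerns the central peak. *The empirical distribution of the rescaled resonances $s=(\lambda-\lambda_0)/\sqrt{4q(1-q)p}$ converges weakly, in probability, to a symmetric law $\Psi$ that does not depend on $q$. For $\mathrm{Im}\,z>0$,*

$$\int\frac{\Psi(ds)}{z-s}=\lim_{k\to\infty}g_k(z),\qquad g_k(z)=2\,\mathbb E\,\frac{\ell}{z\ell-W+U_k+U_k'},\tag{7}$$

$$U_0=i,\qquad \frac1{U_{k+1}}\overset{d}{=}\sum_{a=1}^3\frac1{z\ell_a-W_a+U_{k,a}}.$$

Here $\ell$ is exponential with mean one and, given $\ell$, $W$ is a centered Gaussian with variance $\ell$. Primes and the index $a$ denote independent copies, and the $U$'s are independent of the pairs $(\ell,W)$.

Our second and main result concerns the rest of the spectrum. *Let $\lambda\in(\lambda_0,1)$ vary in any way such that $S=\sqrt{I(\lambda)/p}\to\infty$. Then for every $\epsilon>0$, whp,*

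$$\big\lfloor n\,e^{-(\chi+\epsilon)S}\big\rfloor\le\mathcal N(\lambda)\le n\,e^{-(\chi-\epsilon)S}.\tag{8}$$

Exchanging the two components gives the same statement for the number of eigenvalues below $\lambda\in(-1,\lambda_0)$.

Together, the two results determine the tails of the scaling function:

$$\Psi\big((s,\infty)\big)=\exp\!\big[-\big(4\sqrt{2t_*}+o(1)\big)s\big],\qquad s\to\infty.\tag{9}$$

To see this, take continuity points $s_k\to\infty$ of $\Psi$. By the first result we can choose networks with $p_ks_k^2\to0$ and $\ln n_k\ge s_k^2$ such that, with probability at least $1/2$, the fraction of rescaled eigenvalues above $s_k$ is within $e^{-s_k^2}$ of $\Psi((s_k,\infty))$. Equation (5) gives $S\simeq\sqrt2\,s_k$, and (8) then gives (9). A Gaussian can thus describe $\Psi$ only as a local fit.

Next, apply (8) with $\chi S/\ln n$ fixed slightly above and slightly below one. Whp no eigenvalue of the compression equals $\pm1$, so there are exactly $M+1$ true resonances, or asymptotically $p/2$ per node. The extreme ones lie on opposite sides of $\lambda_0$ and satisfy, in probability,

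$$\frac{I(\lambda_{\max})}{y}\to1,\qquad\frac{I(\lambda_{\min})}{y}\to1,\qquad y=\frac{p\ln^2(Np)}{16\,t_*}.\tag{10}$$

Whenever $p\ln^2N$ is bounded away from zero, $\ln(Np)\simeq\ln N$. Hence *the longest delay tends to $\tau_0$ if and only if $p\ln^2N\to0$, and it stays bounded in probability if and only if $p\ln^2N$ stays bounded.* On the two sides of this threshold, (2), (5) and (10) give

$$\lambda_{\max}-\lambda_0\simeq\lambda_0-\lambda_{\min}\simeq\sqrt{\frac{q(1-q)p}{8t_*}}\,\ln(Np)\qquad(p\ln^2N\to0),\tag{11}$$

$$\tau_{\max}\simeq RC\,\frac{p\ln^2N}{16\,t_*\,q\,|\ln(1-q)|}\qquad(p\ln^2N\to\infty).\tag{12}$$

For $q=1/2$, the case simulated on rings in Ref. [10], we have $I=\ln\cosh\theta$. The entire crossover then has the closed form

$$\tau_{\max}\simeq RC\;\frac{\operatorname{arcosh}(e^y)+y}{\operatorname{arcosh}(e^y)-y}.\tag{13}$$

We now give the proofs, starting with the geometry. Below, $c$ denotes positive constants independent of $N$ and $M$. The *energy* of a flow $j$ for resistances $r_e$ is $\sum r_ej_e^2$. We use Thomson's principle, that an effective resistance is the least energy of a unit flow [14].

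The shortcut ends cut the ring into $n$ *segments*. Contracting every shortcut gives a 4-regular multigraph $G$ with $M$ vertices, whose edges are the segments. Its circulations correspond one to one to those of the network and form a space of dimension $M+1$.

Generate the ends as uniform points on a circle of length $N$, rounded down. Let $\ell_e/p$ be the spacings before rounding. Segment $e$ then contains $m_e=\lfloor\ell_e/p\rfloor$ *regular* links and at most one spare link. We give it a spare sign whether or not that link is present. The graph $G$ comes from a cycle with a uniform random matching [15], independent of the $\ell_e$. We need three standard properties.

(i) We may write $\ell_e=E_e/\bar E$, where the $E_e$ are independent mean-one exponentials and $\bar E$ is their average. Let $\mathbb P_0$ denote the law in which the $\ell_e$ themselves are independent exponentials. For any $k\le n/2$ segments, the density of the true law relative to $\mathbb P_0$ is $f_{n-k}(n-\sum\ell_e)/f_n(n)$, where $f_n$ is the gamma density of shape $n$. This ratio is bounded, by Stirling's formula. Thus, given $G$, we have $\mathbb P\le c\,\mathbb P_0$ for events involving the lengths of at most $n/2$ given segments. This covers every forest in $G$.

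(ii) The ball of radius $d$ around a given segment contains a cycle with probability $O(9^d/n)$. Indeed, exploring it reveals $O(3^d)$ shortcuts, and each closes a cycle with probability $O(3^d/n)$.

(iii) Whp the Laplacian of $G$ has a spectral gap at least $\gamma$, for a constant $\gamma>0$. To see this, note that $k\le M/2$ vertices with at most $2\alpha k$ boundary edges correspond to $2k$ positions on the cycle forming at most $\alpha k$ arcs. There are at most $2(eM/\alpha k)^{2\alpha k}$ such sets of positions. Each is closed under the matching with probability $\binom Mk/\binom{2M}{2k}\le(k/M)^k$. For small $\alpha$, the sum over $k$ of the product tends to zero. Cheeger's inequality [14] turns this edge expansion into a gap.

Next we study the branch conductance. Equations for Laplace transforms of tree conductances go back to Stinchcombe [16], and the differential equation below is analogous to one of Curien and Le Gall [17].

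The evenly split flow has finite mean energy, so $Y>0$. For small $\delta$, the edges of resistance below $\delta$ form subcritical clusters. The conductance $Y$ is at most $1/\delta$ times the number of edges bounding the root cluster, so $t_*>0$. Subcriticality also implies that the least resistance of a $K$-edge path from the root tends to infinity with $K$.

In distribution, $1/Y=\ell+U$, where $1/U$ is a sum of three independent copies of $Y$. Integration by parts gives $\mathbb EF(\ell+U)-\mathbb EF(U)=\mathbb EF'(\ell+U)$. Taking $F(u)=e^{t/u}$ with $t<0$, and continuing analytically, we obtain

$$t\phi''=\phi^3-\phi\qquad(t<t_*).\tag{14}$$

Write $\phi=1+\sum_{k\ge1}a_kt^k$ and $a=a_1=\mathbb EY$. The radius of convergence is $t_*$. Equation (14) gives $\mathbb EY^2=2a$ and $\mathbb EY^3=2a+3a^2$. Multiplying (14) by $\phi'$ and integrating over $t<0$ gives, for an independent copy $Y'$,

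$$\mathbb E\frac{YY'}{Y+Y'}=\int_{-\infty}^0\phi'^2\,dt=\frac12 .$$

Now apply $(\mathbb EX)^2\le\mathbb E[X/(Y+Y')]\,\mathbb E[X(Y+Y')]$. The choice $X=YY'$ gives $a\le\sqrt2$. The choice $X=(Y-Y')^2$ gives $a(2-a)^2\le(a-1)(a+2)$, and hence $a>1.22$.

If $a_l\le a\,t_0^{1-l}$ for all $l\le k$, then (14) implies

$$a_{k+1}\le a\,t_0^{-k}\;\frac{2t_0+3at_0^2(k-1)+a^2t_0^3\binom{k-1}2}{2+4(k-1)+2\binom{k-1}2}.$$

The same holds with both inequalities reversed. Comparing term by term, the fraction is at most one for $t_0=0.97$ and at least one for $t_0=1.11$. Induction proves $0.97\le t_*\le1.11$.

To prove (8), we first describe a single segment. Put $\mu=\lambda-\lambda_0$ and $\eta=p/\mu^2$, so that $S^2=\theta\mu/p$. Equation (4) gives $\theta(1-\lambda)\le\ln(1/q)$, and Hoeffding's lemma gives $\theta\ge2\mu$. Using (5) when $\mu\to0$, and $p\to0$ otherwise, we find $2/S^2\le\eta\to0$. Define the signed resistances

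$$r_e=\frac p\mu\sum_{b\ \text{regular in }e}(\lambda-\xi_b),\qquad r_e^-=r_e-\frac{3p(1-\lambda)}\mu .$$

Let $r_e^+=r_e$ if the spare sign of $e$ and the signs of the shortcuts at both its ends are all $+1$. Otherwise let $r_e^+=r_e+6p/\mu$. The squared current in a shortcut is at most the sum of the squared currents at the four adjoining segment ends. Hence every circulation satisfies

$$\sum_er_e^-j_e^2\le\frac p\mu\,Q_\lambda(j)\le\sum_er_e^+j_e^2.\tag{15}$$

Given $\ell_e$, the variable $r_e$ has mean $pm_e$ and is sub-Gaussian with variance parameter at most $\eta\ell_e$. Under $\mathbb P_0$, therefore, $r_e$ and $r_e^\pm$ converge in law to a mean-one exponential, and $\mathbb E_0e^{|r_e^\pm|/2}$ stays bounded. We also claim that, for $0<v\le1$ and fixed $u>0$,

$$\mathbb E_0e^{-S^2r^-}\le q^{-3},\qquad\mathbb P_0(r\le v)\ge c\,v,\qquad\mathbb P_0(r\le-u/S)\ge e^{-uS-o(S)},\tag{16}$$

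where $c$ depends only on $q$.

The first bound holds because (4) gives $\mathbb E_0e^{-S^2r}=1$.

For the second, note that a sum of $m$ variables $\xi_b-\lambda_0$ is at least $\min\{\sqrt m,(1-\lambda_0)m\}$ with probability bounded below uniformly in $m$. This follows from the central limit theorem for large $m$, and by taking all signs positive for bounded $m$. Restricting to $\ell\le v$ proves the second bound. Restricting to $\ell\le\eta$, where $\mu m\le\sqrt m$, also gives $\mathbb P_0(r\le0)\ge c\eta\ge c/S^2$.

For the third bound we use the Cramér–Lundberg change of measure [18]. The quantity $-S^2r$ is a random walk with steps $\zeta=\theta(\xi-\lambda)\le\ln(1/q)$, stopped at an independent time $m$ with $\mathbb P_0(m\ge k)=e^{-pk}$. Let $\kappa$ be the first time the unstopped walk reaches $[uS,\infty)$. Tilt each step by $e^\zeta$, and denote tilted averages by $\tilde{\mathbb E}$.

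The tilted drift $\tilde{\mathbb E}\zeta$ is a relative entropy. It is thus positive, so $\tilde{\mathbb E}\xi>\lambda$, and Pinsker's inequality gives $\tilde{\mathbb E}\zeta\ge\mu^2/2$. Wald's identity yields $p\,\tilde{\mathbb E}\kappa\le2\eta\,[uS+\ln(1/q)]=o(S)$. Since $m$ is memoryless, Jensen's inequality gives

$$\mathbb P_0(r\le-u/S)\ge\mathbb E_0[e^{-p\kappa};\kappa<\infty]\;\mathbb P_0(r\le0)\ge q\,e^{-uS-p\tilde{\mathbb E}\kappa}\,\frac c{S^2}.$$

This completes the proof of (16).

We now prove the upper bound in (8) by enclosing all negative resistances in well-separated trees. Fix $t\in(0,t_*)$ and $\beta\in(0,1)$, and set $\Phi=\phi(t)+1$ and $\delta=1/(500\Phi^2)$. Call a segment *long* if $r_e^-\ge\delta$, *short* otherwise, and *negative* if $r_e^-<0$.

A branch whose root has resistance at least $\delta$ has conductance at most $1/\delta$. By bounded convergence we can therefore fix $K$ so that, far enough along the sequence,

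$$\mathbb E_0\big[e^{tY_K};\ \text{the root is long}\big]\le\Phi,\tag{17}$$

where $Y_K$ is computed with the resistances $\max(r_e^-,0)$.

Call a subtree $T$ of $G$ *admissible* if it has $\nu\ge1$ negative edges and at most $2K(\nu-1)$ long ones. Let $X_T$ be the sum of $|r_e^-|$ over its negative edges. Give each segment the weight

$$w_e=\begin{cases}\delta,&r_e^-\ge\delta,\\ 1,&0\le r_e^-<\delta,\\ \delta^{-2K}e^{\beta S^2|r_e^-|},&r_e^-<0.\end{cases}$$

Every admissible tree satisfies $\prod_{e\in T}w_e\ge e^{\beta S^2X_T}\ge1$. By Hölder's inequality and (16),

$$w_-:=\mathbb E_0[w_e;\,r_e^-<0]\le\delta^{-2K}q^{-3\beta}\,\mathbb P_0(r^-<0)^{1-\beta}\to0 .$$

Hence $\mathbb E_0w_e\le3\delta$ eventually.

The *neighborhood* of $T$ is the subgraph induced by the vertices within distance $K$ of $T$. At most $16^k$ subtrees with $k$ edges contain a given edge, since each can be traversed in $2k$ steps. By (i) and (ii), the expected number of admissible trees whose neighborhood contains a cycle is at most

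$$c\sum_{k\ge1}n\cdot\frac{9^{k+K}}n\cdot16^k\,w_-(3\delta)^{k-1}\to0 .$$

Similarly, whp no loop of $G$ is negative. We work on the event that neither exception occurs.

For each cluster of short edges that contains a negative edge, choose a spanning tree containing such an edge. These trees are admissible. As long as two current trees are within distance $2K$, join a closest pair by a shortest path and add all short clusters that meet the path. Then take a spanning tree of this union that contains the two old trees. This step adds at most $2K$ long edges, so it preserves admissibility. It also keeps the trees disjoint, with vertex sets that are unions of short clusters.

The final trees have disjoint neighborhoods without cycles. It follows that they contain all negative edges and that all edges leaving them are long. A final tree $T$ with $k$ edges is surrounded by $2k+4$ branches of depth $K$. Let $\Sigma_T$ be the sum of their conductances.

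Take a circulation $j$, and put $J=\max_{e\in T}|j_e|$. Removing a maximizing edge splits $T$ into two parts, each of which exchanges a net current $J$ with its branches. The absolute currents entering the branches therefore sum to at least $2J$. By Thomson's principle and the Cauchy–Schwarz inequality, the branches hold energy at least $4J^2/\Sigma_T$. The neighborhood of $T$ thus contributes at least

$$J^2\,(4/\Sigma_T-X_T)\tag{18}$$

to the left side of (15).

Call an admissible tree *unstable* if its neighborhood has no cycle, all edges leaving it are long, and $X_T\Sigma_T\ge4$. By (18), $Q_\lambda\ge0$ on the circulations that vanish on all unstable trees. So $\mathcal N(\lambda)$ is at most the total number of edges of unstable trees.

An unstable tree has $\beta S^2X_T+t\Sigma_T\ge4\sqrt{\beta t}\,S$, by the inequality of arithmetic and geometric means. Markov's inequality, (i) and (17) now bound the expected total number of such edges by

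$$c\,n\,e^{-4\sqrt{\beta t}\,S}\sum_{k\ge1}16^k(3\delta)^k\Phi^{2k+4}=O\big(n\,e^{-4\sqrt{\beta t}\,S}\big).$$

Taking $\beta t$ close to $t_*$ proves the upper bound in (8).

For the lower bound we construct configurations that nearly saturate (18). Each consists of one negative segment with a highly conducting cluster at both ends. We may assume $(\chi+\epsilon)S\le\ln n$, since otherwise there is nothing to prove.

Fix $t>t_*$ and $\varepsilon_1\in(0,1)$. By the definition of $t_*$, there are arbitrarily large $x$ with $\mathbb P(Y>x)>e^{-tx}$. Fix such an $x\ge2$.

On an infinite branch with exponential resistances, the optimal unit flow is directed outward and has energy $1/Y$. Its largest value on level $K$ tends to zero. This is because the ancestors of an edge carry at least its current, while the resistances of all paths diverge. Its sum of squares on level $K$ therefore tends to zero too. We can thus fix $K$ so that a depth-$K$ branch has conductance above $x$ with probability above $e^{-tx}$, even after adding $2$ to every resistance on its last level. By convergence in law, the same holds eventually for the resistances $\bar r_e=\max(r_e,0)+6p/\mu\ge r_e^+$, which are independent under $\mathbb P_0$.

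Continue the optimal flow of this modified branch by even splitting through $D=\lceil8\log_3S\rceil$ further levels. The conditional mean of the added energy is at most the sum of squares on level $K$. With conditional probability at least $1/2$, the added energy is covered by the extra resistance $2$. So with probability at least $\frac12e^{-tx}$, a branch of depth $K+D$ is *good*: it carries an outward unit flow whose $\bar r$-energy is at most $1/x$ and whose sum of squares on the last level is at most $S^{-8}$.

Put $k=\lceil S/(x\sqrt t)\rceil$, and define $h$ by $3^{h-1}<k\le3^h$. Consider a segment $e$, counted as level zero, whose ball of radius $h+K+D$ is a tree. We impose four conditions, which are independent under $\mathbb P_0$.

(a) The central segment has $r_e\le-2(1+\varepsilon_1)\sqrt t/S$.

(b) On each side of $e$, $k$ prescribed segments on level $h$ are roots of good branches.

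(c) Every segment on level $h-d$, for $1\le d<h$, has $r\le\varepsilon_19^{-d}/x$.

(d) For all segments on levels below $h$, the spare sign and the signs of both adjoining shortcuts are $+1$.

By (16), all four hold with probability at least

$$\exp\Big\{-S\Big[(4+2\varepsilon_1)\sqrt t+O\big(x^{-1}\ln(x/\varepsilon_1)\big)+o(1)\Big]\Big\},$$

where the implied constant depends only on $q$. Choose $t$ close to $t_*$, then $\varepsilon_1$ small, and then $x$ large. The probability then exceeds $e^{-(\chi+\epsilon/3)S}$.

Send a unit current through $e$, and on each side divide it equally among the $k$ good branches. The sum of squared currents on level $h-d$ of one side is at most $3^d/k$. Each side therefore has $r^+$-energy at most $(1+\varepsilon_1/2)/(kx)$. The resulting flow $f$ satisfies

$$\sum_{e'} r_{e'}^+f_{e'}^2\le-\frac{\varepsilon_1\sqrt t}S,\qquad\|f\|^2=O(\ln S),\qquad\|\operatorname{div}f\|^2\le2S^{-8}.\tag{19}$$

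The balls have radius $O(\ln S)$, and $S=O(\ln n)$. By (ii), whp we can select $n/S^{O(1)}$ vertex-disjoint balls that are trees, using only $G$. Under $\mathbb P_0$, the number of them satisfying (a)–(d) is binomial with diverging mean. By (i), whp this number is at least $n\,e^{-(\chi+\epsilon/2)S}$.

It remains to close these flows into circulations. Let $F$ be a linear combination of them with a coefficient vector of unit length. Write $F=j+F^\perp$, where $j$ is the orthogonal projection of $F$ onto the circulations. By (iii) and (19), $\|F^\perp\|^2\le2S^{-8}/\gamma$.

Restrict the coefficients so that $F^\perp$ vanishes on every segment with $|r^+|>S^2$. The expected number of these linear constraints is $O(ne^{-S^2/2})$, so whp they remove a negligible fraction of the dimensions. On the remaining space, (15) and (19) give

$$\frac p\mu\,Q_\lambda(j)\le-\frac{\varepsilon_1\sqrt t}S+S^2\big(2\|F\|\,\|F^\perp\|+\|F^\perp\|^2\big)<0$$

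for large $S$. In particular, the map $F\mapsto j$ is injective there. This proves the lower bound in (8).

Finally, we derive the scaling law (7). Fix $s$, and put $\Delta=2\sqrt{q(1-q)}$ and $\lambda=\lambda_0+\Delta\sqrt p\,s$. As in (15),

$$\frac{\sqrt p}\Delta\,Q_\lambda(j)=\sum_e(s\,pm_e-\hat W_e)\,j_e^2+O(\sqrt p)\|j\|^2,\qquad\hat W_e=\frac{\sqrt p}\Delta\sum_{b\ \text{regular in }e}(\xi_b-\lambda_0).$$

By (i), the central limit theorem and quantile coupling, we can couple the pairs $(pm_e,\hat W_e)$ to independent copies of $(\ell,W)$ with differences tending to zero in probability. From now on, $(\ell_e,W_e)$ denotes these copies.

For each $\epsilon>0$, the total error in the coefficient of $j_e^2$ is at most $\epsilon\ell_e$ on all but $o(n)$ segments. Requiring $j$ to vanish on the exceptions changes eigenvalue counts by $o(n)$, and the remaining errors amount to shifting $s$ by at most $\epsilon$. It therefore suffices to treat the form $\sum_e(s\ell_e-W_e)j_e^2$.

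Let $\Pi$ be the orthogonal projection onto the vectors $(\ell_e^{1/2}j_e)$ with $j$ a circulation. The rescaled eigenvalues are now those of the compression $A$ of $\mathrm{diag}(W_e/\ell_e)$ to the range of $\Pi$. Fix $z$ with $\mathrm{Im}\,z>0$, and put

$$Z_e=z\ell_e-W_e,\qquad\mathcal G=\ell^{-1/2}\,\Pi(z-A)^{-1}\Pi\,\ell^{-1/2}.$$

The Stieltjes transform of the spectrum is $\hat g=(M+1)^{-1}\sum_e\ell_e\mathcal G_{ee}$, and each term of the sum is bounded by $1/\mathrm{Im}\,z$. Column $e$ of $\mathcal G$ is the circulation $j^e$ driven by a unit voltage source in $e$. That is,

$$Z_fj^e_f=\delta_{ef}+V^e(f^-)-V^e(f^+),\tag{20}$$

where $f^-$ and $f^+$ are the tail and head of segment $f$, and $V^e$ has mean zero.

The resolvent bound gives $\sum_e\ell_e|j_f^e|^2\le\pi_f/(\mathrm{Im}\,z)^2$. Here $\pi_f=\Pi_{ff}/\ell_f$ is the maximum of $j_f^2/\sum_e\ell_ej_e^2$ over real circulations. If $f$ is not a loop, one of at most three other segments $f'$ at its head carries a current of at least $|j_f|/3$. Thus $\pi_f\le\sum_{f'}9/(\ell_f+\ell_{f'})$.

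The variables $(1+|Z_f|^2)/(\ell_f+\ell_{f'})$ are identically distributed and integrable, and each depends on boundedly many others. Loops are bounded in number in probability and have $\pi_f\le1/\ell_f$. The law of large numbers therefore gives $\sum_f(1+|Z_f|^2)\pi_f\le cn$ whp. Combining this with (20) and (iii), we get whp

$$\frac1n\sum_e\ell_e\big(\|j^e\|^2+\|V^e\|^2\big)\le c.\tag{21}$$

Suppose that the ball of radius $K$ around $e$ is a tree. For $1\le k\le K$, cut it after level $k$, orient that level outward, and ground each outer end through the impedance $i$. Let $\tilde j$ be the current driven in this finite circuit by a unit source in $e$. The series and parallel rules show that the mean of $2\ell_e\tilde j_e$ is $g_k(z)$. Summation by parts gives the power balance and the reciprocity relation

$$\overline{\tilde j_e}=\sum_fZ_f|\tilde j_f|^2+i\sum_{f\in\text{level }k}|\tilde j_f|^2,\qquad\tilde j_e-j_e^e=\sum_{f\in\text{level }k}\tilde j_f\,\big[V^e(f^+)-i\,j_f^e\big].$$

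The imaginary part of the first identity bounds both $|\tilde j_e|$ and $\sum_{\text{level }k}|\tilde j_f|^2$ by $1/(\ell_e\,\mathrm{Im}\,z)$. The second identity then gives

$$\big|\ell_e(\tilde j_e-j_e^e)\big|^2\le\frac{2\ell_e}{\mathrm{Im}\,z}\sum_{f\in\text{level }k}\big(|V^e(f^+)|^2+|j_f^e|^2\big).\tag{22}$$

Sum (22) over $k\le K$ and average over $e$. The levels are disjoint, so (21) bounds the result independently of $K$. By (ii), only $o(n)$ segments have been left out. The average of the bounded local variables $2\ell_e\tilde j_e$ tends to $g_k(z)$ in probability. Hence, for every fixed $K$, whp

$$\sum_{k=1}^K|\hat g-g_k(z)|^2\le c,$$

with $c$ independent of $K$. Any subsequential limit in distribution $g$ of the bounded variable $\hat g$ thus satisfies $\sum_{k\ge1}|g-g_k(z)|^2\le c$ almost surely. It follows that $g_k(z)$ converges, and that $\hat g$ converges in probability to the same limit.

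No spectral weight escapes to infinity, because the number of eigenvalues outside $[-s,s]$ is at most the number of segments with $|W_e|>s\ell_e$. The limit is therefore the Stieltjes transform of a probability law $\Psi$, which is symmetric because $W$ is. This proves (7).

In summary, in the SW regime the resonances form a universal peak of width $\sqrt p$ with exponential tails, and the rate $4\sqrt{t_*I(\lambda)/p}$ governs the spectrum beyond it. This rate is realized by a single segment of atypical composition with dense clusters of shortcuts at both ends. Within this regime, adding shortcuts lengthens the slowest transient, and keeping that transient bounded requires $p=O(1/\ln^2N)$. Our sharp constants rely on $p\to0$. We have not treated shortcut densities of order one or the spatially embedded two-dimensional networks of Ref. [10].

---

[1] S. Kirkpatrick, Rev. Mod. Phys. **45**, 574 (1973).

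[2] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[3] M. E. J. Newman and D. J. Watts, Phys. Lett. A **263**, 341 (1999).

[4] G. Korniss *et al.*, Phys. Lett. A **350**, 324 (2006).

[5] J. P. Clerc, G. Giraud, J. M. Laugier, and J. M. Luck, Adv. Phys. **39**, 191 (1990).

[6] Th. Jonckheere and J. M. Luck, J. Phys. A **31**, 3687 (1998).

[7] Y. V. Fyodorov, J. Phys. A **32**, 7429 (1999).

[8] J. Stäring, B. Mehlig, Y. V. Fyodorov, and J. M. Luck, Phys. Rev. E **67**, 047101 (2003).

[9] N. A. Olekhno and Y. M. Beltukov, arXiv:1801.09233 (2018).

[10] R. Huang, G. Korniss, and S. K. Nayak, Phys. Rev. E **80**, 045101(R) (2009); arXiv:0903.0348.

[11] R. Monasson, Eur. Phys. J. B **12**, 555 (1999).

[12] R. Kühn and J. van Mourik, arXiv:1012.0529 (2010).

[13] L. Addario-Berry and T. Lei, Adv. Appl. Probab. **47**, 37 (2015).

[14] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

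[15] B. Bollobás and F. R. K. Chung, SIAM J. Discrete Math. **1**, 328 (1988).

[16] R. B. Stinchcombe, J. Phys. C **7**, 179 (1974).

[17] N. Curien and J.-F. Le Gall, Ann. Probab. **45**, 147 (2017).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).
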